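# Nested integrals are free generators: a short proof of the integro-differential closure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raab and Regensburger constructed the free commutative integro-differential ring on a commutative differential ring with a quasi-integration. We give a short, self-contained proof of their theorem, for the same explicit ring and under the same hypotheses. The key fact is that their ring, although presented by infinitely many quadratic relations, is a symmetric algebra. As a by-product we prove their conjecture on the new constants.

## 1. Introduction

Rings and algebras are commutative and unital. An *integro-differential ring* is a differential ring $(S,\partial)$ with a map $\int\colon S\to S$ that is linear over the constants $\ker\partial$ and satisfies $\partial\int=1$. Its *evaluation* is $E=1-\int\partial$. This map is linear over the constants and satisfies $E1=1$, $\partial E=0$ and $E\int=0$. It need not be multiplicative.

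**Previous results.** For multiplicative evaluation, the free object on a regular differential algebra was constructed by Guo, Regensburger and Rosenkranz [GRR]. Raab and Regensburger introduced the general notion in [RR1] and constructed its free object in [RR2, Theorems 11, 19 and 20]. Their result is Theorem 1 below, and theirs is the only proof I know of. It establishes associativity by a long induction on the total length of three words. For the universal property, it checks the defining relations in the target ring using the generalized shuffle theorem [RR1, Theorem 3.3], and then runs an induction with integration by parts.

**What is new.** The simplest generalized shuffle relation is
$$\textstyle(\int u)(\int v)=\int u\int v+\int v\int u+c(u,v),$$
where $c(u,v)$ is a new constant. We read this equation as the *definition* of $c(u,v)$, so that it imposes nothing on the integrals. The same works in every length, and the nested integrals turn out to be free generators (Theorem 2). This simplifies the proof in three ways.

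- One identity, read in two directions, gives both associativity and freeness.
- One triangular operator identity gives the constants, the evaluation and $\partial\int=1$. It replaces Lemmas 15, 16 and 18 of [RR2].
- The universal map is defined on free generators. No shuffle relation, relation among constants or integration by parts is needed in the target.

Section 3 contains the whole proof and uses no result from [RR1], [RR2] or Hopf algebra theory. Section 4, which that proof does not need, deduces Conjecture 37 of [RR2] from Theorem 2.

**Credit for ideas.** Formulas (4) and (5) below exhibit the construction of [RR2] as a crossed product by a 2-cocycle. The link between cocycles and associativity is classical [Sw, DT]. Solving (8) for $e$ is the generic cocycle construction of Aljadeff and Kassel [AK]. Over a field, Kassel and Masuoka [KM, proof of Theorem 3.13] identify the generic crossed product of a commutative Hopf algebra with a localized symmetric algebra. Theorem 2 is an analogue for a ring given by generators and relations over an arbitrary base. The idea of handling an integration through its evaluation appears in [RR1, Theorem 2.4], and the sorting by first letter in Step 2 is the idea of [RR2, Lemma 10].

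## 2. The construction and the theorem

Fix a differential ring $(R,\partial)$ with constants $C$. Fix also a *quasi-integration*, that is, a $C$-linear map $Q\colon R\to R$ with $\partial Q\partial=\partial$ and $Q\partial Q=Q$. With $J=QR$ and $V=\ker Q$ we have
$$R=C\oplus J=\partial R\oplus V. \tag{1}$$
The map $Q$ restricts to an isomorphism $\partial R\to J$, and the $V$-component of $r$ is $\bar r=r-\partial Qr$. Tensor products, symmetric algebras and linearity are over $C$ unless stated otherwise. We assume nothing about the characteristic, and no module is assumed free or flat.

**Words.** Let $T=\bigoplus_{n\ge0}V^{\otimes n}=C\emptyset\oplus T^+$, where $\emptyset$ is the empty tensor. We call pure tensors *words* and write $v|f$ for the word $f$ with the letter $v\in V$ prefixed. Formulas on words are multilinear in the letters and are extended linearly.

The shuffle product $f*g$ is the sum of all interleavings of $f$ and $g$. It is commutative and associative with unit $\emptyset$. For $F=u|f$ and $G=v|g$,
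$$F*G=u|(f*G)+v|(F*g). \tag{2}$$

Write $\Delta f=\sum f_1\otimes f_2$ for the sum over all cuts of $f$ into two consecutive, possibly empty, pieces. Similarly, $f_1,f_2,f_3$ runs over the cuts into three pieces. Cutting an interleaving amounts to cutting both words and interleaving the heads and the tails separately, so
$$\Delta(f*g)=\sum (f_1*g_1)\otimes(f_2*g_2). \tag{3}$$

**The ring.** Let $e$ be a bilinear map from $T\times T$ to a $C$-algebra. Call $e$ *normalized* if $e(\emptyset,\emptyset)=1$ and $e(f,\emptyset)=e(\emptyset,f)=0$ for $f\in T^+$. Put
$$\omega_e(f,g,h)=\sum e(f_1*g_1,h)\,e(f_2,g_2)-\sum e(f,g_1*h_1)\,e(g_2,h_2). \tag{4}$$

Let $C_2$ be the $C$-algebra generated by symbols $c(f,g)$, subject to the relations that $c$ is bilinear, symmetric and normalized and that $\omega_c=0$. On $B=C_2\otimes T$, with $[f]=1\otimes f$, define a $C_2$-bilinear product by
$$[f][g]=\sum c(f_2,g_2)\,[f_1*g_1]. \tag{5}$$

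Let $C_1=\operatorname{Sym}(J\otimes T)$, with generators written $\varepsilon(j\otimes f)$. Put
$$K=C_1\otimes C_2,\qquad A=R\otimes C_1\otimes B=K\otimes R\otimes T.$$
The elements $r[f]=1\otimes r\otimes f$ span $A$ over $K$. Define $K$-linear operators on $A$ by
$$\partial[\emptyset]=0,\qquad \partial[v|f]=v[f],\qquad \partial(r[f])=(\partial r)[f]+r\,\partial[f], \tag{6}$$
and, recursively in the length of $f$,
$$\textstyle\int (r[f])=(Qr)[f]+[\bar r|f]-\varepsilon(Qr\otimes f)-\int\big((Qr)\,\partial[f]\big). \tag{7}$$

**Agreement with [RR2].** This is exactly their $\mathrm{IDR}(R)$. They write $\mathcal R_{\mathrm J}$ and $\mathcal R_{\mathrm T}$ for $J$ and $V$, and $\varepsilon(f\odot g)$ for $c(f,g)$ when $f,g\in T^+$. Their relations and product are (4) and (5) with the normalized values substituted:

- the cut $f_2=g_2=\emptyset$ gives their terms $c(f*g,h)$ and $[f*g]$;
- cuts with exactly one of $f_2,g_2$ empty give zero;
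- for $h\in T^+$, the cut $f_1=g_1=\emptyset$ in the first sum of (4) gives zero.

The second sum of (4) is treated likewise. They impose $\omega_c=0$ only on nonempty words. This makes no difference, because if one argument is $\emptyset$, both sums in (4) reduce to $c$ of the other two.

**Theorem 1** (Raab–Regensburger).

(a) *$B$ and $A$ are commutative $C$-algebras, and $(A,\partial,\int)$ is an integro-differential ring with constants $K$.*

(b) *The map $\iota\colon R\to A$, $r\mapsto r[\emptyset]$, is an injective differential ring homomorphism. For $r\in R$ and $v_1,\dots,v_n\in V$,*
$$\textstyle r[v_1|\cdots|v_n]=\iota(r)\int\iota(v_1)\int\iota(v_2)\cdots\int\iota(v_n).$$

(c) *For every integro-differential ring $S$ and every differential ring homomorphism $\varphi\colon R\to S$, there is a unique ring homomorphism $\eta\colon A\to S$ that commutes with $\partial$ and $\int$ and satisfies $\eta\iota=\varphi$.*

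The first step of our proof gives the following structure theorem.

**Theorem 2.** *The map $f\mapsto[f]$ induces an isomorphism of $C$-algebras $\operatorname{Sym}(T^+)\cong B$. Hence*
$$A\cong R\otimes\operatorname{Sym}(J\otimes T)\otimes\operatorname{Sym}(T^+).$$

## 3. Proof of Theorems 1 and 2

### Step 1. Associativity and freeness

Let $L$ be a $C$-algebra and $X$ an $L$-module with an $L$-bilinear product, not assumed associative. Suppose that a linear map $t\colon T\to X$ and a bilinear map $e\colon T\times T\to L$ satisfy
$$t(f)\,t(g)=\sum e(f_2,g_2)\,t(f_1*g_1). \tag{8}$$
Applying (8) twice and using (3), we get
$$\begin{aligned}
\big(t(f)t(g)\big)t(h)&=\sum e(f_2*g_2,h_2)\,e(f_3,g_3)\;t(f_1*g_1*h_1),\\
t(f)\big(t(g)t(h)\big)&=\sum e(f_2,g_2*h_2)\,e(g_3,h_3)\;t(f_1*g_1*h_1).
\end{aligned}$$
Subtracting gives
$$\big(t(f)t(g)\big)t(h)-t(f)\big(t(g)t(h)\big)=\sum\omega_e(f_2,g_2,h_2)\;t(f_1*g_1*h_1). \tag{9}$$

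First take $L=C_2$, $X=B$, $t(f)=[f]$ and $e=c$. The right side of (9) vanishes, so $B$ is associative. It is commutative with unit $[\emptyset]$ because $c$ is symmetric and normalized. Thus $B$ and $A$ are $C$-algebras.

Next let $X=L$ be any $C$-algebra and $t\colon T\to X$ any linear map with $t(\emptyset)=1$. In (8), the cut $f_1=g_1=\emptyset$ contributes $e(f,g)$, and all other cuts involve $e$ on pairs of smaller total length. So (8) has a unique bilinear solution $e$, found recursively. By uniqueness, $e$ is symmetric. It is normalized, because the normalized values solve the recursion for $g=\emptyset$.

This time the left side of (9) vanishes. The right side is $\omega_e(f,g,h)$ plus multiples of values of $\omega_e$ on triples of smaller total length. By induction, $\omega_e=0$.

Therefore $c(f,g)\mapsto e(f,g)$ defines a homomorphism $\alpha\colon C_2\to X$. By (5) and (8), the map $k[f]\mapsto\alpha(k)t(f)$ is a $C$-algebra homomorphism $B\to X$. It is the only one with $[f]\mapsto t(f)$, since any such homomorphism turns (5) into (8) and so sends $c$ to $e$.

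This is the universal property of $\operatorname{Sym}(T^+)$, and Theorem 2 follows. In particular $\iota$ is injective, being the inclusion of the summand of symmetric degree zero.

### Step 2. The Leibniz rule

By (6), $\iota$ commutes with $\partial$, and $\partial(ra)=(\partial r)a+r\,\partial a$ for $r\in R$ and $a\in A$. Hence $\partial(ab)-(\partial a)b-a\,\partial b$ is bilinear over both $R$ and $K$. It vanishes when $a$ or $b$ is $1$, so it suffices to treat $a=[F]$ and $b=[G]$ with $F=u|f$ and $G=v|g$.

Sort the terms of (5) by their first letter, using (2):
$$[F][G]=c(F,G)+\sum c(f_2,G_2)\,[u|(f_1*G_1)]+\sum c(F_2,g_2)\,[v|(F_1*g_1)].$$
By (6) and (5), the derivative of the right side is $u[f][G]+v[F][g]$, as required.

### Step 3. Constants and integration

The decompositions $R=C\oplus J$ and $T=C\emptyset\oplus T^+$ give
$$A=K\oplus A_0,\qquad A_0=K\otimes\big((J\otimes T)\oplus T^+\big).$$
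Since $R=\partial R\oplus V$, the isomorphisms $Q\otimes1\colon\partial R\otimes T\to J\otimes T$ and $V\otimes T\to T^+$ combine into a $K$-linear bijection
$$P\colon A\to A_0,\qquad P(r[f])=(Qr)[f]+[\bar r|f].$$
By (6),
$$\partial P=1+N,\qquad\text{where }N(r[f])=(Qr)\,\partial[f]. \tag{10}$$
The $K$-linear map $N$ shortens words, so $1+N$ has the inverse $\sum_{n\ge0}(-N)^n$, a finite sum on each element. Thus $\partial$ maps $A_0$ bijectively onto $A$. Since $\partial K=0$, we get $\ker\partial=K$.

Define a $K$-linear map $E\colon A\to K$ on the three summands of $A$ by
$$E1=1,\qquad E[f]=0\quad(f\in T^+),\qquad E(j[f])=\varepsilon(j\otimes f)\quad(j\in J,\ f\in T). \tag{11}$$
The recursion (7) says precisely that $\int(1+N)=(1-E)P$. By (10), this means that $\int\partial=1-E$ on $A_0$. Both sides vanish on $K$, so the equality holds on $A$.

It follows that $\partial\int\partial=\partial$, and hence $\partial\int=1$ because $\partial$ is onto. So $A$ is an integro-differential ring with evaluation $E$, which proves (a). Moreover,
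$$\textstyle\int(v[f])=\int\partial[v|f]=[v|f],$$
and iterating this completes (b).

### Step 4. The universal property

View $S$ as a $C$-algebra through $\varphi$. Since $\varphi(C)$ consists of constants, the operators $\int$ and $E$ of $S$ are $C$-linear. Define a linear map $\sigma\colon T\to S$ by $\sigma(\emptyset)=1$ and $\sigma(v|f)=\int\big(\varphi(v)\sigma(f)\big)$. By (b) and (11), any $\eta$ as in (c) must satisfy
$$\eta(\iota(r))=\varphi(r),\qquad \eta([f])=\sigma(f),\qquad \eta(\varepsilon(j\otimes f))=E\big(\varphi(j)\sigma(f)\big). \tag{12}$$
By Theorem 2, exactly one ring homomorphism satisfies (12). It remains to show that it commutes with $\partial$ and $\int$.

The elements $a$ with $\partial\eta(a)=\eta(\partial a)$ form a subring. It contains $\iota(R)$. It contains $\varepsilon(j\otimes f)$, where both sides are $0$, and $[v|f]$, where both sides are $\varphi(v)\sigma(f)$. These elements generate $A$ by Theorem 2, so $\partial\eta=\eta\partial$.

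In particular $\eta(K)$ consists of constants. Hence $E\eta$ and $\eta E$ are both $K$-linear, where $K$ acts on $S$ through $\eta$. They agree on $1$, on $[f]$ for $f\in T^+$ because $E\int=0$, and on $j[f]$ by (12). So $E\eta=\eta E$, and
$$\textstyle\eta\int\partial=\eta(1-E)=(1-E)\eta=\int\partial\eta=\int\eta\,\partial.$$
Since $\partial$ is onto, $\eta\int=\int\eta$. This proves (c). ∎

## 4. A by-product: the conjecture on the constants

Assume now that $\mathbb Q\subseteq C$ and that $V$ is free with a totally ordered basis. In this section, words are words in that basis. Order them by length and then lexicographically, and write $<$ for this order. Let $u\vee w$ be the greatest interleaving of the words $u$ and $w$. A *Lyndon word* is a nonempty word that is lexicographically smaller than each of its proper nonempty suffixes.

Let $\Sigma$ be the set of pairs $(u,w)$ of nonempty words such that $u$ is Lyndon, $u\le w$, and $w$ is not of the form $w'\vee w''$ with $w',w''$ nonempty and $w'<u$.

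**Theorem 3.** *$C_2$ is the polynomial ring over $C$ on the elements $c(u,w)$ with $(u,w)\in\Sigma$.*

Raab and Regensburger proved that these elements generate $C_2$. They conjectured algebraic independence and verified it by computer in bounded weight [RR2, Corollary 36 and Conjecture 37]. We prove both parts, using two classical facts.

- **(L1)** Every word is uniquely a concatenation $\ell_1\cdots\ell_k$ of lexicographically nonincreasing Lyndon words, its *factors* [Lo, Theorem 5.1.5].
- **(L2)** Every word is the greatest interleaving of its factors [Ra], [Re, Theorem 6.1].

*Proof.* By (L1), words correspond to finite multisets of Lyndon words. Under this correspondence $\vee$ is the sum of multisets. Indeed, the word with the combined factors of $u$ and $w$ is an interleaving of $u$ and $w$, and by (L2) no interleaving is greater.

For $u$ Lyndon and $w$ nonempty, it follows that $(u,w)\in\Sigma$ if and only if every factor of $w$ is $\ge u$. To see this, note that a factor $\ell<u$ gives either $w=\ell<u$ or $w=\ell\vee w''$ with $w''$ nonempty. If there is no such factor, then every nonempty word formed from factors of $w$ is $\ge u$.

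Consequently $(u,w)\mapsto u\vee w$ is a bijection from $\Sigma$ to the words with at least two factors. Its inverse splits off one copy of the $<$-least factor.

By Theorem 2, $B$ is the polynomial ring over $C$ on the variables $x_z=[z]$ with $z\neq\emptyset$. Put $y_z=x_z$ for Lyndon $z$, and $y_{u\vee w}=c(u,w)$ for $(u,w)\in\Sigma$. For any nonempty $u$ and $w$, separating the two extreme cuts in (5) gives
$$c(u,w)+[u*w]=x_ux_w-\sum_{\text{other cuts}}c(u_2,w_2)\,[u_1*w_1].$$
By induction on total length, the right side is a polynomial in variables indexed by words shorter than $u\vee w$. Hence, for every nonempty $z$,
$$y_z=m_zx_z+\big(\text{a polynomial in the }x_{z'}\text{ with }z'<z\big),$$
where $m_z$ is a nonzero integer and the words $z'$ use only letters of $z$.

Over each finite subalphabet, $<$ is a well-order, so this triangular substitution is invertible. Thus $B$ is also the polynomial ring on the $y_z$. In particular, the $c(u,w)$ with $(u,w)\in\Sigma$ are algebraically independent.

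Let $D\subseteq C_2$ be the subalgebra they generate. We have just shown that $B$ is spanned over $D$ by the monomials $x_{\ell_1}\cdots x_{\ell_k}$, with $k\ge0$ and $\ell_1,\dots,\ell_k$ as in (L1). By (5), such a monomial equals $[\ell_1*\cdots*\ell_k]$ plus a $C_2$-combination of shorter words. By (L2), its leading term in the $C_2$-basis $\{[z]\}$ of $B$ is therefore a positive integer times $[\ell_1\cdots\ell_k]$.

These leading words are distinct, so the monomials are linearly independent over $C_2$. Write any element of $C_2$ as a $D$-combination of them and compare coefficients of the monomial $1$. This gives $C_2=D$. ∎

## References

[AK] E. Aljadeff and C. Kassel, *Polynomial identities and noncommutative versal torsors*, Adv. Math. 218 (2008), 1453–1495.

[DT] Y. Doi and M. Takeuchi, *Cleft comodule algebras for a bialgebra*, Comm. Algebra 14 (1986), 801–817.

[GRR] L. Guo, G. Regensburger and M. Rosenkranz, *On integro-differential algebras*, J. Pure Appl. Algebra 218 (2014), 456–473.

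[KM] C. Kassel and A. Masuoka, *Flatness and freeness properties of the generic Hopf Galois extensions*, arXiv:0911.3719.

[Lo] M. Lothaire, *Combinatorics on Words*, Addison-Wesley, 1983.

[RR1] C. G. Raab and G. Regensburger, *The fundamental theorem of calculus in differential rings*, Adv. Math. 447 (2024), 109676.

[RR2] C. G. Raab and G. Regensburger, *The integro-differential closure of a commutative differential ring*, arXiv:2507.07889. Numbering refers to the version dated 10 September 2026.

[Ra] D. E. Radford, *A natural ring basis for the shuffle algebra and an application to group schemes*, J. Algebra 58 (1979), 432–454.

[Re] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.

[Sw] M. E. Sweedler, *Cohomology of algebras over Hopf algebras*, Trans. Amer. Math. Soc. 133 (1968), 205–239.
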